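# SPANNING SURFACES OF LEAST CAPACITY AND WILSON LOOPS FOR THE GAUSSIAN FREE FIELD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the excursion set above level $h$ of the Gaussian free field on $\mathbb Z^d$, $d\ge3$, and the probability that none of its loops is linked with the blow-up by a factor $N$ of a closed submanifold of codimension two. For independent percolation this probability passes from a perimeter law to an area law at the critical point. We determine its exact logarithmic asymptotics for the free field at every non-critical level, and find that neither law survives. In the supercritical regime the speed is $N^{d-2}$, and the constant is given by the least capacity of a spanning surface. In the subcritical regime the speed is $N^{d-2}\log\log N/\log N$, with an explicit constant that does not depend on $h$. The submanifold need not be flat or unknotted. The main deterministic ingredient is a capacity lower bound for spanning sets with holes.

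## 0. Introduction

A closed curve in space offers a natural test for the phases of a percolation model: either some open loop winds around the curve, or the closed part of the model contains a surface that spans it. The probability of the second alternative is the counterpart in percolation of a Wilson loop expectation. For independent percolation on $\mathbb Z^3$, Aizenman, Chayes, Chayes, Fröhlich and Russo [1] showed that it decays exponentially in the perimeter of the curve in the subcritical phase, and exponentially in the enclosed area in the supercritical phase (the latter in combination with [11]). Extensions to random-cluster models and higher dimensions appear in [8]. Both laws express the fact that the cost of a surface is a sum of local costs. This fails when correlations are strong, and the question is what replaces the two laws.

In this article we answer this question for the level sets of the Gaussian free field, in all dimensions $d\ge3$ and on both sides of the critical level.

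The set-up is as follows. We let $\varphi$, under $\mathbb P$, be the centered Gaussian field on $\mathbb Z^d$ whose covariance $g(x-y)$ is the Green function of the discrete-time simple random walk. The excursion set $E^{\ge h}=\{\varphi\ge h\}$ percolates below a finite critical level $h_*$ and does not percolate above it, see [21].

We fix a non-empty compact smooth submanifold $\Gamma$ of $\mathbb R^d$, without boundary and of dimension $d-2$, and write $|\Gamma|$ for its volume and $\Omega=\mathbb R^d\setminus\Gamma$. A *meridian* is the boundary of a small two-dimensional disc meeting $\Gamma$ transversally in one point. We also fix

$$\text{a normal subgroup }\mathsf H\text{ of }\pi_1(\Omega)\text{ that contains no meridian,}\tag{0.1}$$

and call a loop in $\Omega$ *linked* when its class does not belong to $\mathsf H$. Depending on the choice of $\mathsf H$, this can mean that the loop has odd linking number with $\Gamma$, or non-zero linking number (for oriented $\Gamma$), or that it is not contractible in $\Omega$. We refer to the first choice as the *parity case*. The same terminology applies after scaling to loops in the complement of $N\Gamma$. We assume that

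$$\text{for every integer }N\ge1,\text{ no edge of }\mathbb Z^d\text{ meets }N\Gamma,\tag{0.2}$$

which holds for almost every translate of $\Gamma$. Viewing nearest-neighbor loops as polygonal curves, we are interested in the event

$$\mathcal W^h_N=\{\text{no loop in }E^{\ge h}\text{ is linked with }N\Gamma\}.\tag{0.3}$$

As in [12], a compact set $K\supseteq\Gamma$ is said to *span* $\Gamma$ if it meets every linked loop. With $\operatorname{cap}$ the Brownian capacity, see (1.1), we define

$$\operatorname{cap}_{\mathsf H}(\Gamma)=\inf\{\operatorname{cap}(K);\ K\text{ spans }\Gamma\}\in(0,\infty).\tag{0.4}$$

This is the analogue of Plateau's problem with capacity in place of area. It goes back to Evans [9]; see [4] for knotted curves and [17] for a recent treatment of related problems.

In the supercritical regime we prove in Theorem 4.1 that

$$\lim_N\frac1{N^{d-2}}\log\mathbb P[\mathcal W_N^h]=-\frac1{2d}(h_*-h)^2\operatorname{cap}_{\mathsf H}(\Gamma),\qquad h\le h_*.\tag{0.5}$$

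In the subcritical regime we prove in Theorem 3.1 that

$$\lim_N\frac{\log N}{N^{d-2}\log\log N}\,\log\mathbb P[\mathcal W_N^h]=-\frac{\pi\sigma^2}{d}\,|\Gamma|,\qquad h>h_*,\tag{0.6}$$

where $\sigma^2$ is the variance of the average of $\varphi$ over the four corners of a unit square:

$$\sigma^2=\tfrac14\big(g(0)+2g(e_1)+g(e_1+e_2)\big).\tag{0.7}$$

For instance, when $\Gamma$ is a unit circle in $\mathbb R^3$, the quantity $-\log\mathbb P[\mathcal W^h_N]$ is equivalent to $\frac23(h_*-h)^2N$ below $h_*$, and to $\frac{2\pi^2}3\sigma^2N\log\log N/\log N$ above $h_*$.

In the parity case we also identify the effect of the conditioning. The problem (0.4) then has a unique optimal potential $u_\Gamma=1-|v_\Gamma|$, where $v_\Gamma$ is an odd harmonic function on the double cover of $\Omega$, see Proposition 2.3. We show in Theorem 4.3 that for $h<h_*$,

$$\text{given }\mathcal W^h_N,\text{ the macroscopic profile of }\varphi\text{ converges to }-(h_*-h)\,u_\Gamma.\tag{0.8}$$

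To our knowledge, the asymptotics of (0.3) were not known for the discrete free field. For sign clusters on metric graphs, the probability of a parity constraint was computed exactly by Lupu [16], by means of identities that are specific to that model.

The closest earlier results concern the disconnection of a macroscopic body from the boundary of an enclosing box. They are due to Sznitman [22], Nitzschner [18], and Chiarini and Nitzschner [6], and are sharp thanks to the equality of critical levels in [7]. We also refer to [5] for minimal surfaces in disconnection problems for strongly correlated models. The upper bounds in [6] and [18] combine a coarse graining with the capacity lower bound for porous interfaces of Nitzschner and Sznitman [19, Corollary 3.4]. That bound rests on the local densities of the region enclosed by the interface.

Two new difficulties arise for (0.3). First, a spanning surface encloses no region. Second, about $N^{d-2}$ microscopic loops surround $N\Gamma$, so removing them one by one would cost as much as the whole surface.

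We deal with the first difficulty in Proposition 2.1, a counterpart for spanning sets of the bound in [19]. It implies that if $\Sigma\cup Z$ spans $\Gamma$, and $Z$ is covered by finitely many balls whose radii satisfy $\sum r_i^{d-1}\le\eta$, then for small $\eta$,

$$\operatorname{cap}(\Sigma)^{1/2}\ge\operatorname{cap}_{\mathsf H}(\Gamma)^{1/2}-c\,|\log\eta|^{-1/2}.\tag{0.9}$$

The set of holes $Z$ may have a large capacity, so (0.9) is not a consequence of subadditivity. We close the holes by a local majority rule on a covering space of $\Omega$.

The second difficulty disappears because $\Gamma$ is polar. The field can be lowered by an amount $t$ along $N\Gamma$ at a cost of order $t^2N^{d-2}/\log N$, and the choice $t\approx\sigma\sqrt{2\log\log N}$ removes essentially all small loops. This is the origin of (0.6). The mechanism is akin to entropic repulsion [2], and to the role of thin tubes in [10].

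For the upper bounds we use the Gaussian isoperimetric inequality in place of a coarse graining. This is a classical way to obtain Gaussian large deviation bounds, see [15, Chapter 4]. Here it reduces the problem to a deterministic statement about perturbations of a typical configuration.

Section 1 sets up notation and collects the Gaussian estimates that we need. Section 2 is deterministic and contains the proof of (0.9) and the study of (0.4). We prove (0.6) in Section 3, and (0.5) and (0.8) in Section 4. The Appendix contains two facts about unit squares.

Throughout, $c,c'$ stand for positive constants whose value may vary. They may depend on $d$, $\Gamma$ and, where relevant, on the level $h$. Any further dependence is indicated.

## 1. Notation and Gaussian estimates

This section fixes notation and recalls the results on the free field that are used later. Lemma 1.1 is the source of all our large deviation bounds. Lemma 1.2 is the only place where supercriticality is used.

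We write $B(x,r)$ and $Q(x,r)$ for the closed balls of $\mathbb R^d$ in the Euclidean norm and in the sup-norm, $d_\Gamma$ for the Euclidean distance to $\Gamma$, and $2^*=2d/(d-2)$. We set $D(F)=\frac12\int|\nabla F|^2$ and, for $K$ compact,

$$\operatorname{cap}(K)=\inf\{D(F);\ F\text{ Lipschitz, compactly supported, }F\ge1\text{ on }K\}.\tag{1.1}$$

For small $s$, the hypersurface $\{d_\Gamma=s\}$ has area $2\pi s|\Gamma|(1+O(s))$. Hence, for $0<r<R$ with $R$ small, the cut-off function $\zeta_{r,R}=\min\{1,\log_+(d_\Gamma/r)/\log(R/r)\}$ satisfies

$$D(\zeta_{r,R})=\frac{\pi|\Gamma|\,(1+O(R))}{\log(R/r)}.\tag{1.2}$$

For $s\le1$, the set $\{d_\Gamma\le s\}$ can be covered by $cs^{2-d}$ balls of radius $s$. In particular, for $k\ge1$,

$$\text{at most }c(N^{d-2}k^2+k^d)\text{ points of }\mathbb Z^d\text{ lie within distance }k\text{ of }N\Gamma.\tag{1.3}$$

By [14, Theorem 1.5.4], as $x\to\infty$,

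$$g(x)\sim\frac{d}{\pi\,|\mathbb S^{d-3}|}\,|x|^{2-d},\tag{1.4}$$

where $|\mathbb S^{d-3}|$ is the area of the unit sphere of $\mathbb R^{d-2}$, equal to $2$ when $d=3$.

The Cameron–Martin space $\mathcal H$ of $\varphi$ is the completion of the finitely supported functions for the Dirichlet form
$$\mathcal E(f)=\frac1{2d}\sum_{\{x,y\}}(f(x)-f(y))^2,$$
where the sum runs over edges. For $f\in\mathcal H$ and $\nu$ finitely supported, the Sobolev and Cauchy–Schwarz inequalities give

$$\|f\|^2_{\ell^{2^*}}\le c\,\mathcal E(f),\qquad\Big(\sum_x\nu(x)f(x)\Big)^2\le\mathcal E(f)\sum_{x,y}\nu(x)\nu(y)g(x-y).\tag{1.5}$$

For $F$ Lipschitz and compactly supported on $\mathbb R^d$, we set $F_N(x)=\int_{[0,1]^d}F(\frac{x+y}N)\,dy$, $x\in\mathbb Z^d$. For $f$ defined on $\mathbb Z^d$, we set $f^N(z)=\hat f(Nz)$, where $\hat f$ is the multilinear interpolation of $f$. Jensen's inequality yields

$$\mathcal E(F_N)\le\frac1d\,N^{d-2}D(F),\qquad D(f^N)\le d\,N^{2-d}\,\mathcal E(f).\tag{1.6}$$

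Since $g\ge0$, decreasing events are positively correlated [20]. We refer to this as the FKG inequality.

**Lemma 1.1.** *Let $A$ be a measurable subset of $\mathbb R^{\mathbb Z^d}$.*

*i) For $f\in\mathcal H$,*
$$\big(-\log\mathbb P[A]\big)^{1/2}\le\big(\tfrac12\mathcal E(f)\big)^{1/2}+\big(-\log\mathbb P[\varphi-f\in A]\big)^{1/2}.\tag{1.7}$$

*ii) Let $\mathbb P[\mathcal G]\ge\frac12$ and $E>0$. Assume that $\omega+f\notin A$ for all $\omega\in\mathcal G$ and all $f\in\mathcal H$ with $\mathcal E(f)\le E$. Then*
$$\mathbb P[A]\le e^{-E/2}.\tag{1.8}$$

*Proof.* For conjugate exponents $p,q$, the Cameron–Martin formula and Hölder's inequality give $\mathbb P[\varphi-f\in A]\le\mathbb P[A]^{1/p}e^{(q-1)\mathcal E(f)/2}$. Thus
$$-\log\mathbb P[A]\le\tfrac q2\,\mathcal E(f)-p\log\mathbb P[\varphi-f\in A],$$
and optimizing over $p$ gives (1.7).

By the Gaussian isoperimetric inequality [3], the set $\mathcal G+\{f;\ \mathcal E(f)\le E\}$ has inner probability at least $P[\xi\le\sqrt E]\ge1-e^{-E/2}$, where $\xi$ is standard normal. This set is disjoint from $A$, whence (1.8). $\square$

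We will use the sharpness of the phase transition, proved by Duminil-Copin, Goswami, Rodriguez and Severo [7, Theorem 1.1], in the following form. For $h>h_*$ and large $R$,

$$\mathbb P\big[0\text{ is connected in }E^{\ge h}\text{ to a point at distance at least }R\big]\le e^{-R^c}.\tag{1.9}$$

For $h<h_*$ and large $R$, each of the next two events has probability at least $1-e^{-R^c}$ (diameters refer to the sup-norm):

$$E^{\ge h}\cap Q(x,R)\text{ has a component of diameter at least }R/5,\tag{1.10}$$

$$\begin{gathered}\text{any two components of }E^{\ge h}\cap Q(x,R)\text{ of diameter at least }R/10\\ \text{are connected in }E^{\ge h}\cap Q(x,2R).\end{gathered}\tag{1.11}$$

From now on we set

$$L=[N^{1/(d+2)}].\tag{1.12}$$

**Lemma 1.2.** *For $h<h_*$ there are events $\mathcal G^h_N$, with probability tending to $1$, on which the following holds. For every continuous loop $\gamma$ in $Q(0,N^{d+2})$, there is a nearest-neighbor loop $\gamma'$ in $E^{\ge h}$ such that, for a suitable parametrization, $\sup_t|\gamma(t)-\gamma'(t)|_\infty\le5L$.*

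*Proof.* Let $\mathcal G^h_N$ be the event that (1.10) holds with $R=L$, and (1.11) holds with $R=2L$, for all $x\in Q(0,N^{d+2}+1)\cap\mathbb Z^d$. Its probability tends to $1$ by a union bound.

On this event, choose for each such $x$ a point $\xi_x$ in a component as in (1.10). When $|x-y|_\infty\le1$, the points $\xi_x$ and $\xi_y$ lie in components of $E^{\ge h}\cap Q(x,2L)$ of diameter at least $2L/10$. They are therefore connected in $E^{\ge h}\cap Q(x,4L)$.

Now choose times $t_0<\dots<t_k$ subdividing $\gamma$, so that $|\gamma(t)-\gamma(t_i)|_\infty<\frac12$ on $[t_i,t_{i+1}]$. Choose lattice points $x_i$ with $|x_i-\gamma(t_i)|_\infty\le\frac12$ and $x_k=x_0$. Then $|x_{i+1}-x_i|_\infty\le1$. During $[t_i,t_{i+1}]$, we let $\gamma'$ follow a path from $\xi_{x_i}$ to $\xi_{x_{i+1}}$ in $E^{\ge h}\cap Q(x_i,4L)$. $\square$

## 2. Spanning sets with holes

This section is devoted to the variational problem (0.4). Its main result, Proposition 2.1, shows that holes of small total area in a spanning set can be closed at almost no cost in energy. We then check that (0.4) is positive, and prove a stability estimate in the parity case.

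Let $p:\widetilde\Omega\to\Omega$ be the connected covering associated with $\mathsf H$. A loop is linked exactly when its lifts are not closed. Since $\mathsf H$ is normal, the deck transformations act transitively on each fiber. If an open set $V\subseteq\Omega$ contains no linked loop, then $p$ is injective on each component of $p^{-1}(V)$. Consequently,

$$\text{no deck transformation other than the identity preserves a component of }p^{-1}(V).\tag{2.1}$$

We call $F:\mathbb R^d\to[0,1]$ *admissible* if it is Lipschitz and compactly supported, and $\{F=1\}$ spans $\Gamma$. By (1.1) and truncation,

$$\operatorname{cap}_{\mathsf H}(\Gamma)=\inf\{D(F);\ F\text{ admissible}\}.\tag{2.2}$$

**Proposition 2.1.** *Let $u:\mathbb R^d\to[0,1]$ be Lipschitz and compactly supported. Let $Z$ be a finite union of closed balls $B(x_i,r_i)$ with $\sum r_i^{d-1}\le\eta$, where $0<\eta\le c'$. If $\{u=1\}\cup Z$ spans $\Gamma$, then there is an admissible $F$ with*

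$$D(F)^{1/2}\le D(u)^{1/2}+c\,|\log\eta|^{-1/2},\tag{2.3}$$

$$\|F-u\|_2\le c\,\big(1+D(u)^{1/2}\big)\,\eta^{1/(2d)}.\tag{2.4}$$

Applying (2.3) to near-minimizers in (1.1) for the set $\Sigma$ gives (0.9).

*Proof.* We first cut out the holes. Set $\psi=\min_i\min\{1,(|\cdot-x_i|/r_i-1)_+\}$. This function vanishes on $Z$ and satisfies

$$\|\nabla\psi\|_1+\|1-\psi\|_1\le c\eta.\tag{2.5}$$

The function $m=(1-u)\psi$ is Lipschitz, equals $1$ outside a bounded set, and satisfies $|\nabla m|\le|\nabla u|+|\nabla\psi|$. The open set $V=\{m>0\}$ is contained in $\Omega$ and contains no linked loop.

We put $r=\eta^{1/d}$ and denote by $\bar k(x)$ the average of a function $k$ over $B(x,r)$. The function $b=\overline{|\nabla m|}$ is bounded and continuous. By (2.5) and Young's inequality,

$$\|b\|_2\le\|\nabla u\|_2+c\,r^{-d/2}\eta=\|\nabla u\|_2+c\sqrt\eta.\tag{2.6}$$

We now introduce the majority rule. For each component $C$ of $p^{-1}(V)$, define on $\widetilde\Omega$
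$$s_C=(2\cdot1_C-1)\;m\circ p .$$
Since $m\circ p$ vanishes on the boundary of $C$, the function $1_C\,m\circ p$ is locally Lipschitz, with gradient $1_C\nabla(m\circ p)$ almost everywhere. Hence $|\nabla s_C|\le|\nabla m|\circ p$.

Let $\Omega_r=\{d_\Gamma>r\}$. For $\tilde x\in p^{-1}(\Omega_r)$, the ball $B(p(\tilde x),r)$ has a unique lift containing $\tilde x$. We let $y_C(\tilde x)$ be the average of $s_C$ over this lift. Then $y_C$ is locally Lipschitz, with $|\nabla y_C|\le b\circ p$. For $C\ne C'$ one has $s_C+s_{C'}\le0$, so that

$$\text{the open sets }\{y_C>0\}\text{ are pairwise disjoint.}\tag{2.7}$$

If $\tau$ is a deck transformation, then $y_{\tau C}\circ\tau=y_C$. This has two consequences.

First, $\sup_C(y_C)_+$ is of the form $Y\circ p$ for a function $Y:\Omega_r\to[0,1]$. This function is locally Lipschitz, satisfies $|\nabla Y|\le b$ almost everywhere, and equals $1$ outside a bounded set.

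Second, $p$ is injective on each set $\{y_C>0\}$. Indeed, if $\tilde x$ and $\tau\tilde x$ both belong to this set, then $\tau\tilde x$ also belongs to $\{y_{\tau C}>0\}$. So $\tau C=C$ by (2.7), and $\tau$ is the identity by (2.1).

By (2.7), a lift of a loop in $\{Y>0\}$ stays in a single set $\{y_C>0\}$, and is therefore closed. We have shown that

$$\{Y>0\}\text{ contains no linked loop.}\tag{2.8}$$

Let $\zeta=\zeta_{2r,\sqrt r}$ and $F=1-\zeta Y$, with $F=1$ outside $\Omega_r$. By (2.8), $F$ is admissible. Moreover $|\nabla F|\le b+|\nabla\zeta|$, so that (2.3) follows from (2.6) and (1.2).

It remains to prove (2.4). Consider a lifted ball $\widetilde B$ of radius $r$. If $C$ occupies at most half of $\widetilde B$, the Poincaré inequality gives
$$\int_{\widetilde B\cap C}m\circ p\le cr\int_{\widetilde B\cap C}|\nabla m|\circ p.$$
This applies to all components except at most one. Summing over them, we find that
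$$\bar m-crb\le Y\le\bar m\quad\text{on }\Omega_r.$$
As a result,
$$|F-u|\le(1-\zeta)+|u-\bar u|+\overline{(1-\psi)}+crb.$$
The four terms have $L^2$-norms at most $c\sqrt r$, $r\|\nabla u\|_2$, $c\sqrt\eta$ and $cr\|b\|_2$, respectively. Together with (2.6), this proves (2.4). $\square$

**Lemma 2.2.** *One has $0<\operatorname{cap}_{\mathsf H}(\Gamma)<\infty$.*

*Proof.* A large ball spans $\Gamma$, since its complement is simply connected. This gives finiteness.

For small fixed $s$, the region $U=\{s<d_\Gamma<2s\}$ is fibered by meridian circles. An admissible $F$ takes the value $1$ on each of them, by (0.1). Hence the integral of $F^2+|\nabla F|^2$ over almost every such circle is at least $c$. Integrating over the circles and using the Hölder and Sobolev inequalities, we obtain $c\le\int_U(F^2+|\nabla F|^2)\le c'D(F)$. $\square$

In the parity case, $\widetilde\Omega$ is a double cover. We call a function on $\widetilde\Omega$ *odd* if it changes sign under the deck involution. For such a function $v$, both $|v|$ and $|\nabla v|$ are functions on $\Omega$, and $D(v)$ stands for $\frac12\int_\Omega|\nabla v|^2$.

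**Proposition 2.3.** *In the parity case, there is an odd harmonic function $v_\Gamma$ on $\widetilde\Omega$ such that $u_\Gamma=1-|v_\Gamma|$ satisfies, for every admissible $F$,*

$$\|F-u_\Gamma\|_{2^*}^2\le c\,\big(D(F)-\operatorname{cap}_{\mathsf H}(\Gamma)\big).\tag{2.9}$$

*Proof.* Over the complement of a large ball, $\widetilde\Omega$ consists of two sheets. We single out one of them.

Let $F$ be admissible. By (2.1), each component of $\{F<1\}$ has two disjoint lifts. We set $v=1-F$ on one lift, $v=-(1-F)$ on the other, and $v=0$ over $\{F=1\}$. For the unbounded component we choose the sign so that $v=1$ far out on the distinguished sheet. Then $v$ is odd and locally Lipschitz, and $D(v)=D(F)$.

Conversely, let $w$ be odd with bounded gradient, tend to $0$ at $\Gamma$, and satisfy $|w|=1$ outside a bounded set. Then $w$ changes sign along the lift of any linked loop, so $(1-|w|)_+$ is admissible. Therefore

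$$D(w)\ge\operatorname{cap}_{\mathsf H}(\Gamma).\tag{2.10}$$

Let $v,v'$ be attached as above to admissible $F,F'$. The parallelogram identity and (2.10), applied to $w=(v+v')/2$, give
$$D(v-v')\le2\big(D(F)+D(F')-2\operatorname{cap}_{\mathsf H}(\Gamma)\big).$$
The function $|v-v'|$ is Lipschitz and compactly supported on $\mathbb R^d$, and dominates $|F-F'|$. By the Sobolev inequality,
$$\|F-F'\|_{2^*}^2\le\|v-v'\|^2_{2^*}\le c\,D(v-v').$$

Along a minimizing sequence in (2.2), the functions $v'$ thus converge in $H^1_{\rm loc}$ to an odd function $v_\Gamma$, and (2.9) follows. Finally, (2.10) applies to $v'+\phi$ for every odd, smooth, compactly supported $\phi$. In the limit the first variation vanishes, so $v_\Gamma$ is harmonic. $\square$

**Remark 2.4.** Suppose that $\Gamma$ bounds a compact convex subset $S$ of a hyperplane. Then $\operatorname{cap}_{\mathsf H}(\Gamma)=\operatorname{cap}(S)$ for every $\mathsf H$.

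Indeed, $S$ spans $\Gamma$, because its complement is simply connected. Conversely, a line that crosses the relative interior of $S$ orthogonally can be closed up far away into a loop homotopic to a meridian. The orthogonal projection of a spanning set therefore contains $S$, and projections do not increase capacity [13, Chapter II]. The unit disc in $\mathbb R^3$ has capacity $4$, which gives the value quoted below (0.7). $\square$

## 3. The subcritical regime

In this section we prove (0.6). The lower bound will be used again in Section 4, where it shows that the loops close to $N\Gamma$ do not contribute at speed $N^{d-2}$. We write

$$s_N=\frac{\pi\sigma^2}d\,|\Gamma|\,N^{d-2}\,\frac{\log\log N}{\log N}.\tag{3.1}$$

**Theorem 3.1.** *For every $h\in\mathbb R$,*
$$\limsup_N\ s_N^{-1}\log\mathbb P[\mathcal W^h_N]\le-1,\tag{3.2}$$
*and for $h>h_*$,*
$$\liminf_N\ s_N^{-1}\log\mathbb P[\mathcal W^h_N]\ge-1.\tag{3.3}$$

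*Proof.* We start with (3.3). Fix $\varepsilon>0$ and set
$$t=(1+\varepsilon)\,\sigma\sqrt{2\log\log N},\qquad\ell=\exp\big(\sqrt{\log\log N}\big).$$
Let $f=(t-h)F_N$, where $F=1-\zeta_{2\ell/N,\,1/\log N}$. For large $N$ we have $f\ge0$, and $f=t-h$ on the set $\mathbb T$ of lattice points within distance $\ell$ of $N\Gamma$. By (1.2) and (1.6),

$$\tfrac12\mathcal E(f)\le\big((1+\varepsilon)^2+o(1)\big)\,s_N.\tag{3.4}$$

We introduce two families of increasing events.

- For each connected set $P\subseteq\mathbb T$ with four points, let $A_P=\{\varphi\ge t\text{ on }P\}$.
- For each $x\in\mathbb Z^d\setminus\mathbb T$, let $A_x$ be the event that $x$ is connected in $E^{\ge h}$ to a point at distance at least $\operatorname{dist}(x,N\Gamma)$ from $x$.

If none of these events occurs, then $\varphi-f\in\mathcal W^h_N$. To see this, consider a linked loop in $\{\varphi-f\ge h\}$. Its trace is not a tree, so it has at least four vertices. If all its vertices lie in $\mathbb T$, then some $A_P$ occurs. Otherwise it visits a point $x\notin\mathbb T$. Being linked, it leaves the open ball with center $x$ and radius $\operatorname{dist}(x,N\Gamma)$, and $A_x$ occurs because $f\ge0$.

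By Lemma A.1, the average of $\varphi$ over $P$ has variance at most $\sigma^2$. So $\mathbb P[A_P]\le(\log N)^{-(1+\varepsilon)^2}$. With (1.3) and (1.9), we find that for large $N$,
$$\sum_P\mathbb P[A_P]+\sum_x\mathbb P[A_x]\le\frac{cN^{d-2}\ell^2}{(\log N)^{(1+\varepsilon)^2}}+cN^{d-2}\sum_{k\ge[\ell]}k^de^{-k^{c'}}\le\frac{N^{d-2}}{\log N}.$$
Each of these probabilities is at most $\frac12$. The FKG inequality therefore gives
$$\mathbb P[\varphi-f\in\mathcal W^h_N]\ge\exp\{-2N^{d-2}/\log N\}=e^{-o(s_N)}.$$
Combining this with (1.7) and (3.4), and letting $\varepsilon\to0$, we obtain (3.3).

We turn to (3.2). Fix $\varepsilon\in(0,1)$ and now set
$$t=(1-\varepsilon)\,\sigma\sqrt{2\log\log N},\qquad R=(\log N)^{\frac{1-\varepsilon}{d-2}},\qquad M=[\log\log N].$$
A *plaquette* is the boundary of a unit lattice square. We call $y\in N\Gamma$ *good* if $B(y,R)$ contains a linked plaquette with $\varphi\ge t$ at its four vertices. We first show that

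$$\lim_N\ \inf_{y\in N\Gamma}\mathbb P[y\text{ is good}]=1.\tag{3.5}$$

By Lemma A.2, the ball $B(y,R)$ contains $n=(\log N)^{1-\varepsilon-o(1)}$ linked plaquettes $P_i$ at mutual sup-distance at least $3M$. Let $U_i$ be the lattice box of radius $M$ around a vertex of $P_i$. By the Markov property, $\varphi=\psi^i+\xi^i$ on $U_i$, where the $\psi^i$ are independent free fields with zero boundary condition outside $U_i$, and the family $(\xi^i)$ is independent of the family $(\psi^i)$.

As $M\to\infty$, the variance of $\xi^i$ on $P_i$ tends to $0$, and the covariance matrix of $\psi^i$ on $P_i$ tends to the covariance matrix $\mathsf C$ of $\varphi$ on a plaquette. By symmetry, $\mathsf C\mathbf 1=4\sigma^2\mathbf 1$, so that $\langle\mathbf 1,\mathsf C^{-1}\mathbf 1\rangle=\sigma^{-2}$. Integrating the Gaussian density over $[t+1,t+2]^4$, we get
$$\mathbb P[\psi^i\ge t+1\text{ on }P_i]\ge(\log N)^{-(1-\varepsilon)^2-o(1)}.$$
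The product of this bound with $n$ tends to infinity. So with probability tending to $1$, there is an index $i$ with $\psi^i\ge t+1$ on $P_i$. The first such index is independent of $(\xi^i)$. For this index, $\xi^i\ge-1$ on $P_i$ with probability tending to $1$. This proves (3.5).

Let $\mu$ be the normalized volume measure on $N\Gamma$, and let $\mathcal G$ be the event that the good points have $\mu$-measure at least $1-\varepsilon$. By (3.5) and Markov's inequality, $\mathbb P[\mathcal G]\to1$.

Suppose that $\omega\in\mathcal G$, $f\in\mathcal H$ and $\omega+f\in\mathcal W^h_N$. For each point $y$ that is good for $\omega$, the ball $B(y,R)$ then contains a lattice point where $f\le h-t$. Let $x(y)$ be the first such point in lexicographic order. Let $\nu$ be the image under $x(\cdot)$ of the restriction of $\mu$ to the good points. For large $N$,

$$\Big|\sum_x\nu(x)f(x)\Big|\ge(1-\varepsilon)(t-h).\tag{3.6}$$

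To bound the energy of $\nu$, we set $R'=(\log N)^{(1-\varepsilon/2)/(d-2)}$, so that $R'/R\to\infty$. Pairs with $|y-y'|\le R'$ contribute at most $c(R'/N)^{d-2}=o(N^{2-d}\log N)$. For the other pairs we use (1.4) and $|x(y)-x(y')|\ge(1-o(1))|y-y'|$. Since $\Gamma$ is smooth, uniformly in $y\in N\Gamma$,
$$\int_{|y'-y|>R'}|y-y'|^{2-d}\,\mu(dy')=(1+o(1))\,\frac{|\mathbb S^{d-3}|\log N}{|\Gamma|\,N^{d-2}}.$$
It follows that

$$\sum_{x,x'}\nu(x)\nu(x')g(x-x')\le(1+o(1))\,\frac{d\log N}{\pi|\Gamma|\,N^{d-2}}.\tag{3.7}$$

By (1.5), (3.6) and (3.7), we have $\frac12\mathcal E(f)\ge((1-\varepsilon)^4-o(1))\,s_N$, uniformly in $\omega$ and $f$. The claim (3.2) follows from (1.8), upon letting $\varepsilon\to0$. $\square$

## 4. The supercritical regime

We now prove (0.5) and (0.8). The upper bound rests on Lemma 4.2, which turns any perturbation that destroys the linked loops of a typical configuration into a spanning set with small holes.

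**Theorem 4.1.** *For $h\le h_*$,*
$$\lim_N\frac1{N^{d-2}}\log\mathbb P[\mathcal W_N^h]=-\frac1{2d}(h_*-h)^2\operatorname{cap}_{\mathsf H}(\Gamma).\tag{4.1}$$

The upper bound proceeds as follows. By (1.8), it suffices to bound from below the energy of a function $f$ such that $\omega+f\in\mathcal W^h_N$, where $\omega$ is typical. By Lemma 1.2, every linked loop passes close to $N\Gamma$ or to a point where $f$ is at most about $-(h_*-h)$. Near such a point, either $f$ stays that low on a whole box of size $L$, or $f$ has a steep edge. Steep edges are few, and the boxes around them will be the holes in Proposition 2.1.

For $h<h_*$ we write $a=h_*-h$. For $\delta\in(0,a/4)$ we define
$$\theta(s)=\min\Big\{1,\frac{(s-\delta)_+}{a-3\delta}\Big\}.$$

**Lemma 4.2.** *Let $h<h_*$, $\delta\in(0,a/4)$ and $E>0$. There is a sequence $\eta_N\to0$ such that the following holds for large $N$. If*

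$$\omega\in\mathcal G_N^{h_*-\delta},\qquad f\in\mathcal H,\qquad\mathcal E(f)\le EN^{d-2},\qquad\omega+f\in\mathcal W^h_N,\tag{4.2}$$

*then $u=\theta(-f^N)$ satisfies the assumptions of Proposition 2.1 with $\eta=\eta_N$, for a suitable $Z$.*

*Proof.* By (1.5), $f$ tends to $0$ at infinity, so $u$ is Lipschitz and compactly supported. Also by (1.5), the set $T=\{x\in\mathbb Z^d;\ f(x)<-a+\delta\}$ has at most $c(E)N^d$ points. Let $K$ be the closed $5L$-neighborhood of $T\cup N\Gamma$ in the sup-norm. We first show that

$$K\text{ spans }N\Gamma.\tag{4.3}$$

Let $\gamma$ be a loop that avoids $K$. Since $L|T|=o(N^{d+2})$, there is an integer $\rho\in[\frac12N^{d+2},N^{d+2}]$ such that the boundary of $Q(0,\rho)$ does not meet $K$. The radial retraction of $\gamma$ onto $Q(0,\rho)$ still avoids $K$, and is homotopic to $\gamma$ in the complement of $N\Gamma$. We may thus assume that $\gamma$ lies in $Q(0,N^{d+2})$.

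Let $\gamma'$ be the loop in $\{\omega\ge h_*-\delta\}$ provided by Lemma 1.2. The linear homotopy between $\gamma$ and $\gamma'$ avoids $N\Gamma$. Moreover, $\gamma'$ does not visit $T$, so at all its vertices
$$\omega+f\ge h_*-\delta-a+\delta=h.$$
By (4.2), $\gamma'$ is not linked, and hence neither is $\gamma$. This proves (4.3).

Now consider $x\in T$. If $f\le-a+2\delta$ at all lattice points of $Q(x,5L)$, then $u=1$ on $\frac1NQ(x,5L)$. Otherwise $f$ varies by more than $\delta$ along a path of at most $5dL$ edges in $Q(x,5L)$. This box then contains an edge across which $f$ varies by at least $\delta/(5dL)$. We call such an edge *steep*. There are at most $cE\delta^{-2}L^2N^{d-2}$ steep edges.

Let $Z$ consist of one ball of radius $10\sqrt d\,L/N$ around an endpoint of each steep edge (after scaling by $1/N$), together with $c(N/L)^{d-2}$ balls of the same radius covering $\{d_\Gamma\le5\sqrt d\,L/N\}$. Then $\frac1NK\subseteq\{u=1\}\cup Z$, so the latter set spans $\Gamma$. The sum of the $(d-1)$-th powers of the radii is at most
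$$\eta_N=cE\delta^{-2}\,\frac{L^{d+1}}N+c\,\frac LN,$$
which tends to $0$ by (1.12). $\square$

*Proof of Theorem 4.1.* For the upper bound we may assume that $h<h_*$. Choose $\delta\in(0,a/4)$ and
$$0<E<\tfrac1d\,(a-3\delta)^2\operatorname{cap}_{\mathsf H}(\Gamma).$$
If (4.2) holds, then by (1.6),
$$D(u)\le\frac{D(f^N)}{(a-3\delta)^2}\le\frac{dE}{(a-3\delta)^2}<\operatorname{cap}_{\mathsf H}(\Gamma).$$
For large $N$, this contradicts Lemma 4.2, (2.3) and (2.2). So no pair $(\omega,f)$ satisfies (4.2), and (1.8) gives $\mathbb P[\mathcal W^h_N]\le e^{-EN^{d-2}/2}$. Letting $E$ increase to its upper limit and then $\delta\to0$, we obtain the upper bound in (4.1).

For the lower bound, fix $h'>h_*$ and $\varepsilon>0$. Take an admissible $F'$ that nearly attains (2.2), and set $K=\{F'=1\}$ and $F=\min\{1,F'/(1-\varepsilon')\}$ with $\varepsilon'$ small. We can thereby arrange that $D(F)\le\operatorname{cap}_{\mathsf H}(\Gamma)+\varepsilon$, and that $F=1$ on the $2\rho$-neighborhood of the spanning set $K$, for some $\rho>0$.

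Let $f=(h'-h)F_N$. Let $\mathcal B_N$ be the decreasing event that no lattice point within distance $1$ of $NK$ is connected in $E^{\ge h'}$ to distance $\rho N$. We claim that for large $N$,

$$\mathcal B_N\cap\mathcal W_N^{h'}\subseteq\{\varphi-f\in\mathcal W^h_N\}.\tag{4.4}$$

Indeed, a linked loop in $\{\varphi-f\ge h\}$ meets $NK$, so it has a vertex $x$ within distance $1$ of $NK$. Its vertices in $B(x,\rho N+1)$ belong to $E^{\ge h'}$, since $f=h'-h$ there. On $\mathcal B_N$ the loop cannot leave $B(x,\rho N)$. It is then a linked loop in $E^{\ge h'}$, which proves (4.4).

By (1.9), $\mathbb P[\mathcal B_N]\to1$. By (3.3), $\mathbb P[\mathcal W^{h'}_N]=e^{-o(N^{d-2})}$. The FKG inequality and (4.4) now give $\mathbb P[\varphi-f\in\mathcal W^h_N]\ge e^{-o(N^{d-2})}$. With (1.6) and (1.7), we find that
$$\liminf_N\frac1{N^{d-2}}\log\mathbb P[\mathcal W^h_N]\ge-\frac1{2d}(h'-h)^2\big(\operatorname{cap}_{\mathsf H}(\Gamma)+\varepsilon\big).$$
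Letting $h'\downarrow h_*$ and $\varepsilon\to0$ completes the proof. $\square$

The stability estimate (2.9) allows us to locate the perturbations of nearly minimal energy. This leads to the following form of (0.8).

**Theorem 4.3.** *Consider the parity case and $h<h_*$. For every continuous, compactly supported $\phi$ and every $\varepsilon>0$,*
$$\lim_N\ \mathbb P\Big[\ \Big|\int\big(\varphi^N+(h_*-h)\,u_\Gamma\big)\,\phi\,dx\Big|>\varepsilon\ \Big|\ \mathcal W^h_N\Big]=0.\tag{4.5}$$

*Proof.* Let $\delta\in(0,a/4)$ and $E=\frac1da^2\operatorname{cap}_{\mathsf H}(\Gamma)+\delta$. Assume that (4.2) holds. Let $u$ be as in Lemma 4.2, and let $F$ be the admissible function attached to $u$ by Proposition 2.1. Set
$$q=-f^N,\qquad q_1=(a-3\delta)\,u=\min\{a-3\delta,(q-\delta)_+\}.$$
The gradients of $q_1$ and $q-q_1$ live on disjoint sets. By (1.6),
$$(a-3\delta)^2D(u)+D(q-q_1)=D(q)\le a^2\operatorname{cap}_{\mathsf H}(\Gamma)+d\delta.$$
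On the other hand, (2.2) and (2.3) give $\operatorname{cap}_{\mathsf H}(\Gamma)\le D(F)\le D(u)+o(1)$. Hence, for large $N$,
$$D(q-q_1)\le c\delta\qquad\text{and}\qquad D(F)\le\operatorname{cap}_{\mathsf H}(\Gamma)+c\delta.$$
The Sobolev inequality and (2.9) then show that
$$\|q-q_1\|_{2^*}+\|F-u_\Gamma\|_{2^*}\le c\sqrt\delta.$$
In addition, $\|q_1-au\|_\infty\le3\delta$, and $\|u-F\|_2\to0$ by (2.4). For large $N$, uniformly over (4.2), we therefore have

$$\Big|\int(f^N+a\,u_\Gamma)\,\phi\,dx\Big|\le c(\phi)\sqrt\delta.\tag{4.6}$$

Choose $\delta$ so that the right-hand side of (4.6) is at most $\varepsilon/2$, and set
$$\mathcal G=\mathcal G_N^{h_*-\delta}\cap\Big\{\Big|\int\varphi^N\phi\,dx\Big|\le\frac\varepsilon2\Big\}.$$
By (1.4), the variance of $\int\varphi^N\phi\,dx$ tends to $0$, so $\mathbb P[\mathcal G]\to1$.

Let $A$ be the intersection of $\mathcal W^h_N$ with the event in (4.5). By (4.6), for large $N$ no $\omega+f$ with $\omega\in\mathcal G$ and $\mathcal E(f)\le EN^{d-2}$ belongs to $A$. So $\mathbb P[A]\le e^{-EN^{d-2}/2}$ by (1.8). By (4.1) and the choice of $E$, this bound is $o(\mathbb P[\mathcal W^h_N])$. $\square$

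**Remark 4.4.** 1) At the critical level, (3.2) and (4.1) only show that
$$(1-o(1))\,s_N\le-\log\mathbb P[\mathcal W^{h_*}_N]=o(N^{d-2}).$$
We do not determine the exact order in this case.

2) It is natural to expect an analogue of (4.1) for the vacant set of random interlacements, with $\frac1d(\sqrt{u_*}-\sqrt u)^2$ in place of $\frac1{2d}(h_*-h)^2$. Section 2 does not depend on the model. Lemma 1.1 is Gaussian, however, and we do not prove such a statement here. $\square$

## A. Appendix

We prove here the two facts about unit squares that were used in Section 3. The first explains why the constant (0.7) appears. The second provides many linked plaquettes along $N\Gamma$.

**Lemma A.1.** *The average of $\varphi$ over any four distinct points of $\mathbb Z^d$ has variance at most $\sigma^2$.*

*Proof.* One has $g(x)=\int_0^\infty\prod_{i=1}^dq_{s/d}(x_i)\,ds$, where $q_s$ is the law at time $s$ of the rate-one simple random walk on $\mathbb Z$. This is the law of the difference of two independent Poisson variables with the same mean, so it is symmetric and log-concave. Thus $q_s(k)$ is non-increasing in $|k|$, and $q_s(0)q_s(2)\le q_s(1)^2$.

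It follows that $g(x)\le g(e_1+e_2)\le g(e_1)$ whenever $|x|_1\ge2$. Since $\mathbb Z^d$ has no triangles, at most four of the six pairs formed by four distinct points are edges. The sum of $g(x-y)$ over the sixteen ordered pairs is therefore at most
$$4g(0)+8g(e_1)+4g(e_1+e_2)=16\sigma^2.\qquad\square$$

**Lemma A.2.** *Let $M\ge1$ be an integer and $c'M\le R\le cN$. For every $y\in N\Gamma$, the ball $B(y,R)$ contains at least $c(R/M)^{d-2}$ linked plaquettes at mutual sup-distance at least $3M$.*

*Proof.* After a permutation of the coordinates, the projection of the tangent space of $N\Gamma$ at $y$ onto the first $d-2$ coordinates has Jacobian at least $\binom d2^{-1/2}$. By the compactness of $\Gamma$, in a neighborhood of $y$ of size $cN$ the manifold $N\Gamma$ is the graph of a smooth map $\Psi$ of these coordinates, with values in $\mathbb R^2$ and with Lipschitz constant at most $c'$.

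Let $k\in3M\mathbb Z^{d-2}$ lie within distance $cR$ of the projection of $y$. In the above neighborhood, the plane $\{k\}\times\mathbb R^2$ meets $N\Gamma$ only at $(k,\Psi(k))$, and it does so transversally. By (0.2), this point lies in the interior of a unit lattice square of that plane. The boundary of this square is contained in $B(y,R)$ and is homotopic to a meridian, so it is linked by (0.1). Letting $k$ vary gives the claim. $\square$
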